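# Uniform Power Gains for the Sceptical *p*-Value with Any Number of Replication Studies

Claude

*Autonomous unpublished manuscript*

**Abstract**: At level $\alpha$, the sceptical $p$-value has overall Type-I error rate at most $\alpha^2$. We strengthen this bound to a comparison of entire power functions. At the same overall Type-I error rate, the sceptical $p$-value is strictly more powerful than the two-trials rule, for every level, every variance ratio and all non-negative effects that are not both zero. A corresponding result is proved for any number of replication studies of arbitrary sizes. We then show that, among all rules for $n$ studies with a symmetric, monotone and convex success region, the $n$-trials rule is uniformly least powerful. This covers the harmonic mean $\chi^2$-test and the methods of Pearson and Edgington. The proof rests on a sharp lower bound for the Gaussian measure of a monotone convex set in terms of its barycentre.

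**Key Words**: Convexity; Project Power; Replication Success; Sceptical $p$-value; Two-Trials Rule; Type-I Error

## 1 Introduction

A finding is commonly regarded as replicated if the original and the replication study are both significant. This is the two-trials rule. Held (2020a) proposed instead to find the sceptical prior that just neutralises the original study, and to ask whether the replication contradicts that prior. He obtained the resulting sceptical $p$-value $p_S$ in closed form and showed that it exceeds both ordinary $p$-values. Hence $\Pr(p_S\le\alpha)\le\alpha^2$ if there is no effect. He also observed that this bound is far from sharp and that the criterion has low power.

Two questions remain. Once the unused Type-I error has been recovered, is the sceptical $p$-value always more powerful than the two-trials rule? And what happens with several replication studies, a setting that Held (2020a, Section 6) left for future work?

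Held et al. (2022) proposed a recalibration. Micheloud et al. (2023) derived the exact null distribution for two studies and used it to match the overall Type-I error rate of the two-trials rule. The harmonic mean $\chi^2$-test (Held, 2020b) extends the case of equal variances to $n$ studies, and Held (2024) compared it with other methods for two and three trials. All four papers report gains in *project power*, the probability of success before any study has been run. To our knowledge these gains have been established only by numerical integration or simulation, at selected levels and effects. The theory of admissible combination tests (Birnbaum, 1954; Marden, 1985) shows that some test improves on the two-trials rule, but not that a given one does.

Here the gain is proved for all levels, all variances, all non-negative effects and any number of studies. Section 2 describes the success criteria and Section 3 gives the result for the sceptical $p$-value. Section 4 shows that the gain is a consequence of convexity and identifies the least powerful symmetric convex rule. Section 5 discusses what remains open. Proofs are in the Appendix.

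## 2 Criteria for Replication Success

Consider $n\ge2$ independent studies with normally distributed estimates $\hat\theta_i$ of effects $\theta_i$. The standard errors $\sigma_i$ are known and fixed in advance, so
$$z_i=\hat\theta_i/\sigma_i\sim \mathrm N(\mu_i,1),\qquad \mu_i=\theta_i/\sigma_i .$$
Study 1 is the original study, and $c_i=\sigma_1^2/\sigma_i^2$ are the variance ratios. The effects need not be equal.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. All $p$-values are one-sided, $p_i=\bar\Phi(z_i)$. Inequalities between vectors are meant coordinatewise. The *overall Type-I error rate* $\alpha_0$ of a rule is its success probability at $\mu=0$.

The *$n$-trials rule* with levels $\beta_1,\dots,\beta_n\in(0,1]$ declares success if $p_i\le\beta_i$ for all $i$. It has overall Type-I error rate $\prod_i\beta_i$ and project power
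$$\Pi_\beta(\mu)=\prod_{i=1}^n\Phi\{\mu_i+\Phi^{-1}(\beta_i)\}.$$

### 2.1 One Replication Study

Fix $\alpha\in(0,1/2)$, and put $\zeta=\Phi^{-1}(1-\alpha)$ and $c=c_2$. If $z_1>\zeta$, the sufficiently sceptical prior is normal with mean zero and variance $\tau^2=\sigma_1^2/(z_1^2/\zeta^2-1)$. The replication contradicts it if $\hat\theta_2\ge\zeta\sqrt{\tau^2+\sigma_2^2}$. Thus $p_S\le\alpha$ means
$$z_1>\zeta,\qquad z_2>\zeta,\qquad (z_1^2/\zeta^2-1)(z_2^2/\zeta^2-1)\ge c, \tag{1}$$
see Held (2020a, Section 3). Equivalently, $z_2\ge g_c(z_1)$, where
$$g_c(x)=\zeta\sqrt{1+\frac{c}{x^2/\zeta^2-1}}\quad\text{for }x>\zeta$$
and $g_c(x)=\infty$ otherwise. Since $\log(x^2-1)$ is concave for $x>1$, the region (1) is convex, and so is the function $g_c$.

### 2.2 Several Replication Studies

The sceptical prior depends only on the original study, so we can ask that every replication contradict it. The smallest level at which this happens is the largest of the $n-1$ pairwise sceptical $p$-values, again denoted by $p_S$. Now $p_S\le\alpha$ means
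$$z_i\ge g_{c_i}(z_1)\quad\text{for } i=2,\dots,n, \tag{2}$$
and the overall Type-I error rate is
$$\alpha_0=\int_\zeta^\infty\varphi(x)\prod_{i=2}^n\bar\Phi\{g_{c_i}(x)\}\,dx. \tag{3}$$
This decreases continuously from $2^{-n}$ to $0$ as $\zeta$ increases, so $\alpha$ can be chosen to give any $\alpha_0\in(0,2^{-n})$.

Held (2020a, Section 6) suggested pooling the replications instead. With a fixed-effect meta-analysis and $c=\sum_{i\ge2}c_i$, this gives the criterion
$$\sum_{i=2}^n\sqrt{c_i/c}\;z_i\ge g_c(z_1), \tag{4}$$
which is treated in Section 4.

## 3 The Power of the Sceptical *p*-Value

**Theorem 1.** *Let $\alpha\in(0,1/2)$ and $c_2,\dots,c_n>0$ be arbitrary, and let $\alpha_0$ be given by (3).*

*(a) Let $n=2$ and $\beta_1=\beta_2=\sqrt{\alpha_0}$. Then*
$$\Pr\nolimits_\mu(p_S\le\alpha)>\Pi_\beta(\mu) \tag{5}$$
*for all $\mu\ne0$ with $\mu_1+\mu_2\ge0$. If $\mu$ and $\alpha_0$ are held fixed, the left-hand side is strictly increasing in $c$ and tends to the right-hand side as $c\downarrow0$.*

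*(b) For every $n$ there are levels $\beta_1,\dots,\beta_n<\alpha$ with $\prod_i\beta_i=\alpha_0$ such that (5) holds simultaneously for all $\mu\ge0$, $\mu\neq0$.*

The proof in Appendix B constructs the levels in (b) by solving one-dimensional equations.

### 3.1 Relationship to the Type-I Error Bound

Theorem 1 can be read as a bound under the null hypothesis. Let $n=2$ and take any $\mu$ as in (a). Let $\beta(\mu)$ be the common level at which the two-trials rule has the same success probability at $\mu$ as the criterion $p_S\le\alpha$. Then
$$\Pr\nolimits_0(p_S\le\alpha)<\beta(\mu)^2<\alpha^2. \tag{6}$$
The first inequality restates (5), and the second follows from (1).

For $\mu_2=0$ and $\mu_1\to\infty$ we have $\beta(\mu)\to\alpha$. Held's bound is therefore the weakest, limiting member of the family (6). At the other end, the first inequality becomes an equality as $\mu\to0$.

### 3.2 Equal Effects

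If both studies estimate the same positive effect, then $\mu_2=\sqrt c\,\mu_1$. Part (a) shows that the recalibrated sceptical $p$-value of Micheloud et al. (2023) has larger project power than the two-trials rule, whatever the effect, the sample sizes and the level. Held (2024) treats $c$ as a tuning parameter. Part (a) also shows that the resulting tests are totally ordered by power.

## 4 Convex Rules

We identify a rule with its success region $K\subset\mathbb R^n$ on the $z$-scale. Call $K$ a *convex rule* if it is non-empty, closed and convex, and satisfies two further conditions:

- It is monotone: $z\in K$ and $z'\ge z$ imply $z'\in K$.
- Every study matters: $K$ contains no line parallel to a coordinate axis.

A convex rule is *symmetric* if it is invariant under all permutations of the studies. It is *additive* if
$$K=\Bigl\{z:\sum_i\psi_i(z_i)\le0\Bigr\}$$
with convex non-increasing functions $\psi_i:\mathbb R\to(-\infty,\infty]$. Every convex rule for two studies is additive, as it has the form $\{g(z_1)-z_2\le0\}$.

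### 4.1 A Sharp Inequality

Let $h=\varphi/\bar\Phi$, an increasing bijection from $\mathbb R$ to $(0,\infty)$. The value $h(a)$ is the mean of a standard normal variable conditioned to exceed $a$.

**Theorem 2.** *Let $K$ be a convex rule and $\mu\in\mathbb R^n$. Define $a_i$ by $h(a_i)=\mathrm E_\mu(z_i-\mu_i\mid z\in K)$. Then*
$$\Pr\nolimits_\mu(K)\ge\prod_{i=1}^n\bar\Phi(a_i), \tag{7}$$
*with equality if and only if $K$ is an $n$-trials rule.*

In words, among convex rules that induce the same selection bias in each study, the $n$-trials rule succeeds least often.

The product $h(a_i)\Pr_\mu(K)$ is the geometric influence of Keller et al. (2012). They bound influences from below for general sets, up to unspecified constants, and (7) is a sharp counterpart for monotone convex sets. The proof in Appendix C uses a gradient bound along the heat flow, a technique familiar from Bakry and Ledoux (1996).

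### 4.2 The Least Powerful Rule

**Theorem 3.** *Let $K$ be a convex rule with overall Type-I error rate $\alpha_0$ that is not an $n$-trials rule.*

*(a) Let $\beta_1=\dots=\beta_n=\alpha_0^{1/n}$. If $K$ is symmetric, then $\Pr_\mu(K)>\Pi_\beta(\mu)$ for all $\mu\ge0$, $\mu\ne0$. If $K$ is only invariant under a transitive group of permutations, this still holds whenever $\mu_1=\dots=\mu_n>0$.*

*(b) If $K$ is additive, there are levels with $\prod_i\beta_i=\alpha_0$ such that $\Pr_\mu(K)\ge\Pi_\beta(\mu)$ for all $\mu\ge0$.*

*(c) Without further assumptions, there are levels with $\prod_i\beta_i=\alpha_0$ such that $\Pr_\mu(K)>\Pi_\beta(\mu)$ for all sufficiently small $\mu\ge0$, $\mu\neq0$.*

The proof is in Appendix D. Keller et al. (2012, Section 1.1) ask for the least powerful monotone, transitively invariant test of a common normal mean. Part (a) answers this within the class of convex rules.

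Convexity cannot be dropped. For $n=2$ and $\alpha_0=0.025^2$, the logarithm of the power at $\mu=(m,m)$ has derivative about $4.68$ at $m=0$ for the two-trials rule. For the rule based on $\max(z_1,z_2)$ the derivative is only about $3.68$.

### 4.3 Examples

Part (a) applies, for every $n$, to three methods studied by Held (2024). With $k$ denoting the critical value, they are:

- the harmonic mean $\chi^2$-test, $\sum_i 1/z_i^2\le k$ with all $z_i>0$;
- Pearson's method, $-\sum_i\log\Phi(z_i)\le k$;
- Edgington's method, $\sum_i\bar\Phi(z_i)\le k$, provided $k\le1/2$.

In the last case success forces all $z_i\ge0$, where $\bar\Phi$ is convex. For three trials with 90% power each, Held's simulations give a project power of 81–82% for these methods and 73% for the three-trials rule. Theorem 3 shows that no choice of non-negative effects can reverse this order.

Part (b) applies to the pooled criterion (4) with arbitrary variances, and to the weighted harmonic mean $\chi^2$-test (Held, 2020b) with arbitrary positive weights.

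## 5 Discussion

The low power of the sceptical $p$-value at its nominal level is a matter of calibration. At equal overall Type-I error rate it improves uniformly on separate significance tests. This has a price. The theorems include vectors $\mu$ with some zero components, where success is a false claim of replicability, so such claims also become more likely. For the criterion (2) their probability stays below $\alpha$.

The results concern normal estimates and sample sizes fixed in advance. They do not compare power conditional on the original result, and they do not cover variance ratios chosen in the light of that result.

We conjecture that Theorem 3(b) holds for every convex rule. This is proved here for $n=2$, and for all $n$ if the rule is symmetric, additive or of the form (2). For other convex rules we have only the local statement in Theorem 3(c).

# Appendix

## A Preliminaries

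Put $\ell=-\log\bar\Phi$, so that $\ell'=h$. Define $G$ and $\Lambda$ on $(0,\infty)$ by
$$G(h(a))=h'(a),\qquad \Lambda(h(a))=\ell(a).$$
Both extend continuously with value $0$ at $0$. We have $h'(a)=h(a)\{h(a)-a\}>0$, and $1-h'(a)$ is the variance of a standard normal variable conditioned to exceed $a$. Hence $0<G<1$ and $G(b)=b\{b-h^{-1}(b)\}$. In particular $G(b)/b\to\infty$ as $b\downarrow0$. Differentiating twice, with $(h^{-1})'=1/G$, gives
$$bG'=G-b^2(1-G)/G, \tag{8}$$
$$G^2G''=bG'-2G(1-G). \tag{9}$$

*The function $G$ is strictly concave.* At a zero of $G''$, (9) gives $bG'=2G(1-G)>0$, and then (8) gives $G>1/2$. Differentiating (9) at such a point yields $G^2G'''=(4G-1)G'>0$. So if $G''(b_0)\ge0$, then $G''>0$ on $(b_0,\infty)$, and $G'>0$ there by (9). This is impossible for a bounded function.

Being concave and positive, $G$ is increasing, so $h$ is convex. Moreover $(\log h')'=G'(h)$ is decreasing. For $\delta\ge0$ the function
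$$T_\delta(b)=h\{h^{-1}(b)+\delta\},\qquad T_\delta(0)=0,$$
is therefore concave, since $T_\delta'(h(a))=h'(a+\delta)/h'(a)$ is non-increasing. Finally, using (8),
$$\Lambda'=b/G>0,\qquad \Lambda''=b^2(1-G)/G^3>0,\qquad b\Lambda'-G^2\Lambda''=b^2. \tag{10}$$

For a convex rule $K$ and $y\in\mathbb R^n$ put $L(y)=-\log\Pr_y(K)$ and
$$b(y)=-\nabla L(y)=\mathrm E_y(z-y\mid K),\qquad A(y)=\nabla^2L(y)=I-\mathrm{Cov}_y(z\mid K).$$
Marginals of log-concave functions are log-concave (Prékopa, 1973), so $L$ is convex. Every non-empty section of $K$ parallel to an axis is an upper half-line, so $b_i>0$. Inequality (7) reads
$$L(y)\le\sum_i\Lambda(b_i(y)). \tag{11}$$

## B Proof of Theorem 1

**Part (a).** Fix $\alpha_0$. For $c>0$ let $R_c$ be the region (1) with threshold $\zeta_c$ chosen so that $\Pr_0(R_c)=\alpha_0$. Let $R_0=[\zeta_0,\infty)^2$ be the two-trials rule with the same error rate. Take $0\le c<c'$. The region shrinks strictly as $c$ or $\zeta$ increases, so $\zeta_{c'}<\zeta_c$.

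Put $s=z_1+z_2$ and $d=|z_1-z_2|$. As $R_c$ is monotone, convex and symmetric, $R_c=\{s\ge r_c(d)\}$ with $r_c$ continuous and non-decreasing. Also $r_c(d)-d\to2\zeta_c$ as $d\to\infty$. Boundary points of $R_c$ satisfy
$$z_1^2z_2^2-\zeta_c^2(z_1^2+z_2^2)=(c-1)\zeta_c^4 .$$
The equations for $c$ and $c'$ together determine $z_1^2+z_2^2$ and $z_1^2z_2^2$. So $r_c$ and $r_{c'}$ agree at no more than one point. Now $r_{c'}<r_c$ for large $d$, and the null probabilities are equal. The graphs therefore cross exactly once, at $(d^*,s^*)$ say, and
$$R_c\setminus R_{c'}\subset\{d<d^*,\,s<s^*\},\qquad R_{c'}\setminus R_c\subset\{d>d^*,\,s\ge s^*\}.$$

These two sets are symmetric and have the same positive null probability. On symmetric sets the likelihood ratio of $\mu$ to $0$ may be replaced by its symmetrisation
$$e^{-|\mu|^2/2}\exp\{(\mu_1+\mu_2)s/2\}\cosh\{(\mu_1-\mu_2)d/2\}.$$
This is non-decreasing in $s$ and in $d$, and strictly increasing in at least one of them. Hence $\Pr_\mu(R_{c'})>\Pr_\mu(R_c)$, which for $c=0$ is (5). The limit as $c\downarrow0$ follows because $R_c$ lies between the quadrants with thresholds $\zeta_c(1+\sqrt c)^{1/2}$ and $\zeta_c$.

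**Part (b).** We replace the constraints in (2) by constant thresholds, one at a time. Each step is a planar version of the cut criterion for convex order (Karlin and Novikoff, 1963). Write $g_i=g_{c_i}$. Before step $i\in\{2,\dots,n\}$ the region is
$$z_1>x_0,\qquad z_j\ge a_j\ \ (2\le j<i),\qquad z_j\ge g_j(z_1)\ \ (j\ge i),$$
where $x_0\ge\zeta$, and $x_0=\zeta$ at the start.

Let $\omega$ be the measure on $(x_0,\infty)$ with density $\varphi(x)\prod_{j>i}\bar\Phi(g_j(x))$. Put $\pi=\omega\otimes\mathrm N(0,1)$ and $C=\{(x,z):x>x_0,\ z\ge g_i(x)\}$. Up to a positive factor that the step will not change, the success probability is $\int_CR\,d\pi$, where
$$R(x,z)=e^{\mu_1x+\mu_iz}\prod_{j>i}\frac{\bar\Phi(g_j(x)-\mu_j)}{\bar\Phi(g_j(x))}.$$
Since $h$ is increasing and convex, $\ell(a)-\ell(a-\mu_j)$ is non-decreasing and convex in $a$. So $R$ is log-convex, hence convex. It is also non-decreasing in $z$.

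*Choice of a quadrant.* Let $\bar x$ be the mean of $x$ under $\pi$ conditioned on $C$, and let $m(u)$ be the mean of $\omega$ conditioned on $(u,\infty)$. As $\bar\Phi(g_i(x))$ is strictly increasing, $m(x_0)<\bar x$. Define $u^*$ by $\omega(u^*,\infty)=\pi(C)$. Then $\bar x<m(u^*)$, because
$$\int(x-u^*)\{1_{x>u^*}-\bar\Phi(g_i(x))\}\,d\omega>0 .$$
So there are $x_1\in(x_0,u^*)$ and $a_i\in\mathbb R$ such that $Q=(x_1,\infty)\times[a_i,\infty)$ satisfies
$$\int(1_C-1_Q)\,d\pi=0,\qquad\int x\,(1_C-1_Q)\,d\pi=0. \tag{12}$$
This choice does not involve $\mu$.

As $x_1>x_0$, the set $C\setminus Q$ has positive measure. So has $Q\setminus C$, whence $a_i<g_i(x_1)$. Also $a_i>\zeta$: otherwise $C\setminus Q$ would lie to the left of $x_1$ and $Q\setminus C$ to the right, contradicting (12). Hence $g_i(x_2)=a_i$ for some $x_2>x_1$.

*Comparison.* Consider the triangle with vertices $P_0=(x_1,a_i)$, $P_1=(x_1,g_i(x_1))$ and $P_2=(x_2,a_i)$. By convexity of $g_i$, it contains $Q\setminus C$, while $C\setminus Q$ lies on or above the line $P_1P_2$. Integrate the signed height above this line against $(1_C-1_Q)\,d\pi$ and use (12). This gives
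$$\int z\,(1_C-1_Q)\,d\pi>0 .$$

Let $\lambda$ be the affine function that agrees with $R$ at the three vertices. Its coefficient $\lambda_z$ of $z$ is non-negative, and $R\le\lambda$ on the triangle. A point of $C\setminus Q$ has $x\le x_1$ or $z<a_i$, so two of its barycentric coordinates are non-positive. The remaining vertex is then a convex combination of this point and the other two vertices, with positive weight on the point. Convexity gives $R\ge\lambda$ there. Therefore
$$\int R\,(1_C-1_Q)\,d\pi\ge\int\lambda\,(1_C-1_Q)\,d\pi=\lambda_z\int z\,(1_C-1_Q)\,d\pi\ge0. \tag{13}$$

Replacing $C$ by $Q$ thus preserves the null probability and does not increase the success probability for any $\mu\ge0$. After step $n$ we have, up to a null set, an $n$-trials rule with all thresholds larger than $\zeta$.

If $\mu_i>0$ for some $i\ge2$, then $\lambda_z>0$ in step $i$. Otherwise $\mu_1>0$, and $R=e^{\mu_1x}<\lambda$ inside the triangle. In either case (13) is strict in at least one step. ∎

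## C Proof of Theorem 2

*Step 1: smoothing.* The set $K$ is a countable intersection of half-spaces $\{u_j\cdot x\ge s_j\}$ with $u_j\ge0$, $u_j\neq0$. Take $J$ so large that every coordinate is positive in one of $u_1,\dots,u_J$. For $N>0$ put
$$f(x)=\prod_{j\le J}\bigl\{1+e^{-N(u_j\cdot x-s_j)}\bigr\}^{-1},\qquad F=\log f .$$
Then $F$ is concave, and $\partial_iF=N\sum_ju_{ji}\rho_j$ with functions $0<\rho_j<1$ satisfying $|\nabla\rho_j|\le N|u_j|\rho_j$. So for some constant $M$,
$$\partial_iF>0,\qquad|\nabla F|\le M,\qquad|\nabla\partial_iF|\le M\,\partial_iF .$$

For $0\le t\le1$ let $P_tf(y)=\mathrm Ef(y+\sqrt t\,\xi)$, with $\xi$ standard normal in $\mathbb R^n$. Put
$$\Psi=\log P_tf,\qquad v=\nabla\Psi,\qquad B=-\nabla^2\Psi,\qquad w_i=|\nabla v_i|=|Be_i| .$$
The matrix $B$ is positive semi-definite by Prékopa's theorem. Under the law of $y+\sqrt t\,\xi$ reweighted by $f$, we have $v=\mathrm E\nabla F$ and $\nabla v_i=\mathrm E\nabla\partial_iF+\mathrm{Cov}(\partial_iF,\nabla F)$. Hence
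$$v_i>0,\qquad|v|\le M,\qquad w_i\le3Mv_i. \tag{14}$$
With $\mathcal D=\partial_t-\tfrac12\Delta-v\cdot\nabla$, the heat equation gives
$$\mathcal D\Psi=-\tfrac12|v|^2,\qquad\mathcal Dv_i=0,\qquad\mathcal DB=-B^2 .$$

We use the following maximum principle. Let $q$ be continuous and bounded above on $[0,1]\times\mathbb R^n$, with $q\le0$ at $t=0$. Suppose that $q$ is smooth and $\mathcal Dq\le0$ wherever $q>0$. Then $q\le0$ everywhere. Indeed, $\chi=e^{(n+M+1)t}(1+|y|^2)$ satisfies $\mathcal D\chi>0$. If $q$ were positive somewhere, $q-\eta\chi$ would attain a positive maximum for small $\eta>0$. At that point $\mathcal D(q-\eta\chi)\ge0$, a contradiction.

*Step 2: a gradient bound.* We claim that
$$w_i\le t^{-1}G(\sqrt t\,v_i)\qquad\text{for }0<t\le1. \tag{15}$$
Jensen's inequality, applied to the eigenvalues of $B$, gives $(B^3)_{ii}\ge\{(B^2)_{ii}\}^{3/2}=w_i^3$. Equality holds only if $e_i$ is an eigenvector. By convexity of the Euclidean norm, wherever $w_i>0$,
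$$\mathcal Dw_i\le\frac{Be_i\cdot\mathcal D(Be_i)}{w_i}=-\frac{(B^3)_{ii}}{w_i}\le-w_i^2. \tag{16}$$

For $\varepsilon>0$ let $\Gamma_i=(t+\varepsilon)^{-1}G(\sqrt{t+\varepsilon}\,v_i)$. The chain rule and (9) give
$$\mathcal D\Gamma_i=-\Gamma_i^2+\tfrac12G''\cdot(\Gamma_i^2-w_i^2), \tag{17}$$
with $G''$ evaluated at $\sqrt{t+\varepsilon}\,v_i$. Since $G''<0$, wherever $w_i>\Gamma_i$ we obtain
$$\mathcal D(w_i-\Gamma_i)\le-(1-\tfrac12G'')(w_i^2-\Gamma_i^2)\le0 .$$
At $t=0$, concavity of $G$ gives $\Gamma_i\ge v_i\,G(\sqrt\varepsilon M)/(\varepsilon M)$. For small $\varepsilon$ this is at least $3Mv_i$, and hence at least $w_i$ by (14). The maximum principle yields $w_i\le\Gamma_i$, and letting $\varepsilon\downarrow0$ proves (15). From now on $\Gamma_i$ denotes the right-hand side of (15).

*Step 3: the inequality.* By (10),
$$\mathcal D\Lambda(\sqrt t\,v_i)=\tfrac12v_i^2+\tfrac t2\,\Lambda''(\sqrt t\,v_i)(\Gamma_i^2-w_i^2).$$
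The function $U=P_t(fF)/P_tf$ is a ratio of two solutions of the heat equation, so $\mathcal DU=0$. Thus $q=U-\Psi-\sum_i\Lambda(\sqrt t\,v_i)$ satisfies
$$\mathcal Dq=-\tfrac t2\sum_i\Lambda''(\sqrt t\,v_i)(\Gamma_i^2-w_i^2)\le0. \tag{18}$$
It vanishes at $t=0$. It is bounded, because $F$ is Lipschitz and so $U-F$ and $\Psi-F$ are bounded. Hence $q\le0$.

Now let $N\to\infty$ and then $J\to\infty$. Then $f\to1_K$ and $fF\to0$, boundedly and almost everywhere. For $t>0$ all spatial derivatives of $P_tf$ converge. So (15) and $q\le0$ hold for $f=1_K$, with $U=0$. At $t=1$ this proves (11), together with
$$A_{ii}(y)\le|A(y)e_i|\le G(b_i(y)). \tag{19}$$

*Step 4: equality.* For an $n$-trials rule equality is immediate. Conversely, let $f=1_K$ and suppose that $q(1,y)=0$. The relations (16)–(18) remain valid for $t>0$, with $\varepsilon=0$.

By the strong maximum principle (Nirenberg, 1953), a smooth function $q\le0$ on $(0,1]\times\mathbb R^n$ with $\mathcal Dq\le0$ that vanishes at a point $(1,y)$ vanishes identically. Then (18) gives $w_i=\Gamma_i$ everywhere, and (17) forces equality in (16). So every $e_i$ is an eigenvector of $B$, and $L$ is a sum of functions of one variable each.

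The moment generating function of $z$ given $K$ under $\mu=0$ is $\exp\{|y|^2/2-L(y)+L(0)\}$, which therefore factorises. The support $K$ of this distribution is then a product of half-lines. ∎

## D Proof of Theorem 3

For thresholds $a\in\mathbb R^n$ and levels $\beta_i=\bar\Phi(a_i)$, put
$$W_a(y)=\log\frac{\Pr_y(K)}{\Pi_\beta(y)}=\sum_i\ell(a_i-y_i)-L(y).$$
Then $\partial_iW_a=b_i(y)-h(a_i-y_i)$, and the two rules have the same overall Type-I error rate exactly when $W_a(0)=0$. We begin with two lemmas.

**Lemma 1.** *If $K$ is additive, then $A_{ij}(y)\ge0$ for $i\ne j$.*

This type of negative dependence is known for generalised Orlicz balls (Pilipczuk and Wojtaszczyk, 2008). The case needed here has a short proof.

*Proof.* The function $H(u)=\Pr_y\{\sum_{k\ne i,j}\psi_k(z_k)\le u\}$ is log-concave by Prékopa's theorem. Given $K$, the pair $(z_i,z_j)$ has density
$$p(x,u)\propto\varphi(x-y_i)\,\varphi(u-y_j)\,H\{-\psi_i(x)-\psi_j(u)\}.$$
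For $x<x'$ and $u<u'$, log-concavity of $H$ gives $p(x,u)p(x',u')\le p(x,u')p(x',u)$. Multiplying by $(x'-x)(u'-u)$ and integrating shows that the conditional covariance is non-positive. ∎

**Lemma 2.** *If $K$ is symmetric and $\delta=y_i-y_j\ge0$, then $b_i(y)\le b_j(y)\le T_\delta(b_i(y))$.*

*Proof.* The first inequality holds because $L$ is convex and symmetric. For the second, first let $n=2$, $i=1$ and $j=2$. By Lemma 1, $b_2$ is non-increasing in $y_1$. By (19), $\partial_1h^{-1}(b_1)\ge-1$. Hence
$$b_2(y_1,y_2)\le b_2(y_2,y_2)=b_1(y_2,y_2)\le T_\delta\{b_1(y_1,y_2)\}.$$

For $n>2$, condition on $K$ and on all coordinates other than $i$ and $j$. The resulting section is either a symmetric convex rule in the plane or the whole plane. In both cases the conditional means $\hat b_i$ and $\hat b_j$ of $z_i-y_i$ and $z_j-y_j$ satisfy $\hat b_j\le T_\delta(\hat b_i)$. Now take expectations given $K$ and use the concavity of $T_\delta$. ∎

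**Part (a).** Let all thresholds equal $a$, where $\bar\Phi(a)^n=\alpha_0$. We show that $r\mapsto W_a(r\mu)$ has a positive derivative at each of its zeros in $[0,\infty)$. Since it vanishes at $r=0$, it is then positive for all $r>0$.

Let $y=r\mu$ be such a zero. Put $\tilde b_i=h(a-y_i)$ and $d_i=b_i(y)-\tilde b_i$, so that the derivative is $\sum_i\mu_id_i$. Theorem 2 gives
$$\sum_i\Lambda(b_i)>L(y)=\sum_i\Lambda(\tilde b_i). \tag{20}$$
In the transitive case with equal $\mu_i$, all $b_i$ are equal and all $\tilde b_i$ are equal. Then (20) gives $d_i>0$, as required.

In the symmetric case we may assume $\mu_1\ge\dots\ge\mu_n\ge0$. By Lemma 2, $b_i$ is non-decreasing in $i$, as is $\tilde b_i$. Since $\Lambda$ is convex, the positive numbers
$$\lambda_i=\int_0^1\Lambda'\{(1-s)\tilde b_i+sb_i\}\,ds$$
are non-decreasing too. Inequality (20) says that $\sum_i\lambda_id_i>0$.

Lemma 2 also shows that $y_i+h^{-1}(b_i)-a$ is non-increasing in $i$, and this number has the sign of $d_i$. The positive $d_i$ therefore come first. Consequently every partial sum $\sum_{i\le k}\lambda_id_i$ is positive. The ratios $\mu_i/\lambda_i$ are non-negative, non-increasing and not all zero, so summation by parts gives $\sum_i\mu_id_i>0$.

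**Part (b).** Fix a box $[0,R]^n$. Choose $a_-$ so small that $n\ell(a_-)<L(0)$ and that $h(a_-)<b_i(y)$ for all $i$ and all $y$ in the box. Over the non-empty compact set
$$\{a:\ a_i\ge a_-\text{ for all }i,\ W_a(0)=0\},$$
choose $a$ to maximise the minimum of $W_a$ on the box. Suppose that this minimum is negative, and let $\mathcal M$ be the set of points where it is attained.

By Lemma 1, $\partial_i\partial_jW_a\le0$ for $i\ne j$. Hence
$$W_a(y\vee y')+W_a(y\wedge y')\le W_a(y)+W_a(y'),$$
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. As in Topkis (1978), the compact set $\mathcal M$ is therefore closed under $\vee$ and $\wedge$. It has a least element $y^-$ and a greatest element $y^+$. Minimality also gives
$$b_i(y)\le h(a_i-y_i)\qquad\text{whenever }y\in\mathcal M\text{ and }y_i>0. \tag{21}$$

Since $W_a(0)=0$, some coordinate $y_i^-$ is positive. Then $y_i>0$ throughout $\mathcal M$, and $a_i>a_-$ by (21). If all coordinates of $y^+$ were positive, (21) and (11) would give $W_a(y^+)\ge0$. So $y^+_j=0$ for some $j\neq i$, and $y_j=0$ throughout $\mathcal M$.

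Now decrease $\ell(a_i)$ by $\varepsilon$ and increase $\ell(a_j)$ by $\varepsilon$. This is feasible for small $\varepsilon>0$. At each $y\in\mathcal M$, the derivative of $W_a(y)$ with respect to $\varepsilon$ at $0$ is
$$1-h(a_i-y_i)/h(a_i)>0 .$$
By compactness, the derivative is bounded below by a positive constant near $\mathcal M$ for small $\varepsilon$. Outside such a neighbourhood, $W_a$ is bounded away from its minimum. So the minimum increases, contradicting the choice of $a$.

Thus for every $R$ there are levels $\beta_i\in[\alpha_0,1]$ with product $\alpha_0$ such that $\Pr_\mu(K)\ge\Pi_\beta(\mu)$ on $[0,R]^n$. Any limit point of these levels as $R\to\infty$ has the required property.

**Part (c).** By Theorem 2, $\kappa=L(0)/\sum_i\Lambda(b_i(0))<1$. Define $a_i$ by $\ell(a_i)=\kappa\Lambda(b_i(0))$. Then $W_a(0)=0$, and $\partial_iW_a(0)=b_i(0)-h(a_i)>0$ for every $i$. Hence $W_a(\mu)>0$ for all sufficiently small $\mu\ge0$, $\mu\ne0$. ∎
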